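\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\CTCS}{\operatorname{CTCS}}
\newcommand{\DTCS}{\operatorname{DTCS}}

\begin{document}

\title[Symmetries of a random tree]
{The Critical Beta-splitting Random Tree and the Weil--Petersson Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the critical beta-splitting tree, a clade of size $m$ divides into parts of
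sizes $i$ and $m-i$ with probability proportional to $1/(i(m-i))$. Its infinite
limit is a fragmentation of an interval, on which homeomorphisms act by moving
the leaves. This article proves a Cameron--Martin theorem for that action. A
homeomorphism $f$ produces an equivalent law if it is absolutely continuous
with $\log f'\in H^{1/2}$, and a singular law in every other case. The
admissible maps are thus exactly the Weil--Petersson class of Teichm\"uller
theory. The same holds for the Markovian hyperbolic triangulation of Curien and
Werner. For smooth maps we find the Radon--Nikodym derivative in closed form,
and we identify the Fisher information with the Weil--Petersson metric.
\end{abstract}

\maketitle

{\bf Keywords:} Fragmentation, quasi-invariance, random tree, subordinator,
Weil--Petersson class.

MSC 60C05; 60G30, 60D05, 30F60.

\tableofcontents

\section{Introduction}

\subsection{The tree model}
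The critical beta-splitting tree was proposed by Aldous \cite{A96} as a model
for the uneven shape of phylogenies. Its continuous-time version $\CTCS(n)$
starts from one clade of $n$ leaves in a row. A clade of $m$ leaves divides into
a left part of size $i$ and a right part of size $m-i$ at rate
\begin{equation}\label{rate}
 \frac{m}{2i(m-i)},\qquad 1\le i\le m-1.
\end{equation}
Forgetting the times gives the tree $\DTCS(n)$. We retain the left-to-right
order throughout.

All these trees sit inside one random object. For an interval $I=(a,b)$ put
\begin{equation}\label{theta}
 \theta_I(z):=\log\frac{z-a}{b-z},\qquad
 \mathrm d\theta_I(z)=\Bigl(\frac1{z-a}+\frac1{b-z}\Bigr)\dd z .
\end{equation}
Start with the single fragment $(0,1)$, and let each fragment $I$ be cut at $z$
at rate $\frac12\dd\theta_I(z)$. A group of $m$ independent uniform points in a
fragment is then split into $i$ and $m-i$ at rate
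$\frac12\binom mi B(i,m-i)$, which equals \eqref{rate}. So $n$ uniform points
span a copy of $\CTCS(n)$, and this fragmentation is the ordered form of the
limit tree $\CTCS(\infty)$ of Aldous and Janson \cite{AJ3,AJ4}.

Write $\cI_t$ for the set of fragments at time $t$. Write $\cC$ for the set of
pairs $(t,z)$ such that a cut is made at $z$ at time $t$, and $\bP$ for the law
of $\cC$. The \emph{shape} $\cT$ is the set of triples $(a,z,b)$ such that
$(a,b)$ is cut at $z$ at some time.

\subsection{Moving the leaves}
Heights in this model are now well understood. For a typical leaf see
\cite{AP,AJ4}, and for the highest leaf see \cite{CMS,Ma1,Ma2}. Less is known
about the law of the tree as a whole. The overview \cite{AJ2} presents
$\CTCS(\infty)$ as an analog of the Brownian continuum random tree. A basic fact
about Brownian motion is the Cameron--Martin theorem, which says exactly which
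deterministic perturbations preserve its null sets, and at what cost. We prove
such a theorem for $\CTCS(\infty)$.

An increasing homeomorphism $f$ of $[0,1]$ acts on $\cC$ by moving the cut
points and keeping their times. Let $\bP^f$ be the law of $f^{-1}(\cC)$. For the
finite trees, this action amounts to drawing the leaves from a non-uniform
distribution.

Let $\cW$ be the set of those $f$ that are absolutely continuous, have $f'>0$
a.e., and satisfy $\log f'\in H^{1/2}(0,1)$, that is
\begin{equation}\label{WP}
 \int_0^1\!\!\int_0^1\frac{(\log f'(x)-\log f'(y))^2}{(x-y)^2}\dd x\dd y<\infty .
\end{equation}
This set contains the $C^2$ diffeomorphisms and some maps with unbounded
derivative. It contains neither $x\mapsto x^2$ nor any piecewise linear map with
a corner. On the circle, the same condition defines the
\emph{Weil--Petersson class} \cite{Shen}. That class arises from the K\"ahler
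geometry of universal Teichm\"uller space \cite{TT}, and it has many other
descriptions, for example by Loewner energy \cite{Wang}, by minimal surfaces
\cite{Bishop} and by shears on the Farey tessellation \cite{SWW}.

\subsection{Summary of results}

\begin{Theorem}\label{T1}
Let $f$ be any increasing homeomorphism of $[0,1]$.
\begin{enumerate}
\item[(i)] If $f\in\cW$, then $\bP^f$ and $\bP$ are equivalent.
\item[(ii)] If $f\notin\cW$, then $\bP^f$ and $\bP$ are mutually singular. This
remains true when only the shape $\cT$ is observed.
\item[(iii)] $\bP^f=\bP$ if and only if $f$ is a M\"obius map, that is
$f(x)=cx/(1+(c-1)x)$ for some $c>0$.
\end{enumerate}
\end{Theorem}

Theorem \ref{T1} is proved in Sections \ref{Sdich} and \ref{Sshape}. The M\"obius
invariance in (iii) is essentially due to Curien and Werner \cite{CW}, whose
random triangulation is built from the kernel \eqref{theta}; see Section
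\ref{Scircle}. The main content is the dichotomy (i)--(ii). It implies that
$\cW$ is a group, as is known on the circle \cite{TT}, and that $\bP^f$ and
$\bP^g$ are equivalent or singular according as $f\circ g^{-1}$ is or is not in
$\cW$. Here is its meaning for finite trees.

\begin{Theorem}\label{T2}
Let $T_n^f$ be the ordered tree shape spanned in $\cC$ by $n$ independent points
with distribution function $f$. If $f\in\cW$, then the laws of $T_n^f$ and of
$\DTCS(n)$ are mutually contiguous. If $f\notin\cW$, then their total variation
distance tends to $1$.
\end{Theorem}

Theorem \ref{T2} is proved in Section \ref{Sshape}. Thus every property that
holds with high probability for $\DTCS(n)$ survives a sampling bias in $\cW$,
while any other bias can be detected from one large tree.

For smooth maps the change of measure is explicit. Put
\begin{equation}\label{S}
 S_f(a,b):=\frac{|b-a|\sqrt{f'(a)f'(b)}}{|f(b)-f(a)|}.
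\end{equation}

\begin{Theorem}\label{T3}
If $f$ is an increasing $C^3$ diffeomorphism of $[0,1]$, then
\begin{equation}\label{dens}
 \frac{\mathrm d\bP^f}{\mathrm d\bP}
 =\frac1{S_f(0,1)}\exp\Bigl(\int_0^\infty\sum_{(a,b)\in\cI_t}\log S_f(a,b)\dd t\Bigr).
\end{equation}
\end{Theorem}

Theorem \ref{T3} is proved in Section \ref{Sdens}. Each $f$ gives an exact
identity for the whole tree. For example $f(x)=(e^{2sx}-1)/(e^{2s}-1)$ gives
\begin{equation}
 \E\exp\Bigl(-\int_0^\infty\sum_{I\in\cI_t}\log\frac{\sinh(s|I|)}{s|I|}\dd t\Bigr)
 =\frac{s}{\sinh s},\qquad s>0,
\end{equation}
in which the order of the fragments plays no role.

The results are cleanest without a root. Let $\cM$ be the Markovian hyperbolic
triangulation of the disc \cite{CW}, and $\bQ$ its law. It consists of three
copies of $\cT$ attached to a triangle. The time parameter of the fragmentations
defines a random measure $\mu$ on the chords of $\cM$, which is a function of
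$\cM$ alone. For an orientation-preserving homeomorphism $f$ of the circle let
$\bQ^f$ be the law of $f^{-1}(\cM)$, and use chordal distances in \eqref{S}.

\begin{Theorem}\label{T4}
\begin{enumerate}
\item[(i)] $\bQ^f$ is equivalent to $\bQ$ if $f$ is in the Weil--Petersson class,
and singular to $\bQ$ otherwise.
\item[(ii)] If $f$ is a $C^3$ diffeomorphism, then
$\mathrm d\bQ^f/\mathrm d\bQ=\exp\int\log S_f\dd\mu$.
\item[(iii)] Let $v(x)=\sum_n v_ne^{\mathrm inx}$ be smooth and real, and let
$f_\eps(x)=x+\eps v(x)$ in the angle coordinate. Then the relative entropy is
\begin{equation}\label{ent}
 \int\log\frac{\mathrm d\bQ}{\mathrm d\bQ^{f_\eps}}\dd\bQ
 =2\eps^2\sum_{n\ge2}(n^3-n)|v_n|^2+O(\eps^3).
\end{equation}
\end{enumerate}
\end{Theorem}

Theorem \ref{T4} is proved in Section \ref{Scircle}. The sum in \eqref{ent} is
the Weil--Petersson metric \cite{NV,TT}, so this metric is, up to a constant
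factor, the Fisher information of the family $(\bQ^f)$. This parallels
Wolpert's description of the metric on closed surfaces as the Hessian of the
length of a random geodesic \cite{Wolpert}; see also \cite{Bonahon}.

The closest earlier results known to us concern other random structures on the
circle. Von Renesse and Sturm \cite{vRS} proved quasi-invariance of the
Dirichlet process under $C^2$ diffeomorphisms, with a density that also involves
the factors \eqref{S}. Fan and Sung \cite{FS} proved quasi-invariance of SLE
welding measures under Weil--Petersson maps. Theorems \ref{T1} and \ref{T4}
include the converse, with no regularity assumed of $f$.

\subsection{Outline of paper}
Section \ref{Srep} constructs the fragmentation, and Section \ref{Sprel} gives
criteria for membership in $\cW$. Section \ref{Sidea} reduces the dichotomy to
the finiteness of one additive functional $Z_f$. That functional is estimated by
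following tagged points (Sections \ref{Stag}--\ref{Sdich}). The remaining
sections treat the shape, the density and the circle. Constants $C$ may change
from line to line.

\section{The interval representation}\label{Srep}

Take a Poisson process on $(0,\infty)\times\R$ with intensity
$\frac12\dd t\dd s$. Start with the interval $(0,1)$. At each point $(t,s)$, cut
the current interval $I$ at $\theta_I^{-1}(s)$ and continue with the longer
piece. The fraction removed is $(1+e^{|s|})^{-1}$, which is integrable in $s$. So
the length of the current interval is a convergent product, and its endpoints
are the sums of their jumps. Each shorter piece starts an independent affine
copy of this procedure, and so on recursively.

A uniform point enters a shorter piece at the finite rate
$\frac12\int(1+e^{|s|})^{-1}\dd s$. Hence, a.s., almost every point lies in a
fragment at all times. The fragments at time $t$ are the components of the
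complement of the closure of the cuts made by then. Distinct cuts have distinct
times, and the fragment $(a_t,b_t)$ containing a given point is right-continuous
in $t$. Its endpoints range over Lebesgue-null sets, so they move only by their
jumps. All these properties are preserved by any homeomorphism that, together
with its inverse, preserves null sets.

Regard $\cC$ as a point measure on $(0,\infty)\times(0,1)$. Its compensators
under $\bP$ and $\bP^f$ are, respectively,
\begin{equation}\label{comp}
 \nu=\tfrac12\dd t\sum_{I\in\cI_{t-}}\mathrm d\theta_I,\qquad
 \nu^f=\tfrac12\dd t\sum_{I\in\cI_{t-}}\mathrm d\theta^f_I,
 \qquad\text{where }\theta_I^f:=\theta_{f(I)}\circ f .
\end{equation}
Both are defined as functions of the past of $\cC$.

We record one computation. For $a<x\le y<b$ and $I=(a,b)$ put
\begin{equation}\label{w}
 w:=\frac{b-a}{(x-a)(b-y)},\qquad\text{so that}\quad
 \theta_I(y)-\theta_I(x)=\log\bigl(1+(y-x)w\bigr).
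\end{equation}
Cut $I$ at a point outside $[x,y]$ whose distance from $[x,y]$ in the coordinate
$\theta_I$ is $s$, and keep the piece containing $[x,y]$. Then
\begin{equation}\label{jump}
 w\ \text{ is multiplied by }\ (1-e^{-s})^{-1}.
\end{equation}
For instance, a cut at $z\in(y,b)$ has
$1-e^{-s}=\frac{(b-a)(z-y)}{(z-a)(b-y)}$.

\section{Analysis preliminaries}\label{Sprel}

The lemmas in this section are deterministic. Criteria of a similar kind are
known; compare \cite{Shen,WHS,Bishop}. We prove the versions that we need.

\subsection{Dyadic intervals}
Let $J$ range over the dyadic subintervals of $[0,1]$. Let $J^*$ be the union of
$J$ and its neighbours of the same length.

\begin{Lemma}\label{Lchain}
Let $(c_J)$ be real numbers. Let $\eps_J$ be the maximum of $|c_J-c_{J'}|$ over
the parent and the neighbours $J'$ of $J$, and suppose that
$\sum_J\eps_J^2<\infty$. Then $u(x):=\lim c_J$, as $J\ni x$ shrinks, exists a.e.
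Moreover $\sup_{J\ni x}e^{c_J}$ is integrable, and
\begin{equation}\label{eta}
 \sum_J\eta_J^2<\infty,\qquad\text{where}\quad
 \eta_J^2:=\frac1{|J|}\int_{J^*}\bigl(e^{|u-c_J|}-1\bigr)^2\dd x .
\end{equation}
\end{Lemma}

\begin{proof}
For $x\in J$ let $V_J(x)$ be the sum of $\eps_{J'}$ over the dyadic
$J'\subsetneq J$ containing $x$. Put $E^2:=\sum_J\eps_J^2$, and let $E_i(J)^2$ be
the sum of $\eps_{J'}^2$ over $J'\subset J$ with $|J'|=2^{-i}|J|$. In
$L^p(J,\mathrm dx/|J|)$ with $p\ge2$ we have
$\|V_J\|_p\le\sum_{i\ge1}2^{-i/p}E_i(J)$. Both $\sum_iE_i(J)^2$ and
$\sum_JE_i(J)^2$ are at most $E^2$. So the inequalities of Cauchy--Schwarz and
Minkowski give
\[
 \|V_J\|_p\le C\sqrt p\,E,\qquad
 \Bigl(\sum_J\|V_J\|_p^2\Bigr)^{1/2}\le CpE .
\]
Since $\|e^{V_J}-1\|_2\le\sum_{m\ge1}\|V_J\|_{2m}^m/m!$, it follows that
\[
 \Bigl(\sum_J\|e^{V_J}-1\|_2^2\Bigr)^{1/2}
 \le\sum_{m\ge1}\frac{CmE\,(C\sqrt m\,E)^{m-1}}{m!}<\infty .
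\]
Taking $J=[0,1]$ gives the first two claims. Finally, $|u-c_J|\le V_J$ on $J$,
and $|u-c_J|\le\eps_J+V_{J'}$ on a neighbour $J'$. This gives \eqref{eta}.
\end{proof}

For an increasing homeomorphism $f$ of $[0,1]$ define
\[
 \Phi(x,h):=\frac{f(x+h)-f(x)}{f(x+2h)-f(x+h)} .
\]

\begin{Lemma}\label{Ldyad}
\begin{enumerate}
\item[(i)] If $f\in\cW$, then \eqref{eta} holds with $u=\log f'$ and with $c_J$
the mean of $u$ on $J$.
\item[(ii)] If $\sum\log^2\Phi(jh,h)<\infty$, summing over $h=2^{-k}$, $k\ge1$,
and $0\le j\le 2^k-2$, then $f\in\cW$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The square $(c_J-c_{J'})^2$ is at most the mean of $(u(x)-u(y))^2$ over
$J\times J'$. Summing over scales, we see that $\sum\eps_J^2$ is at most a
constant times the integral \eqref{WP}. Now apply Lemma \ref{Lchain}.

(ii) Take $c_J:=\log(|f(J)|/|J|)$. Neighbours differ by the numbers $\log\Phi$,
and the value at a parent lies between the values at its children. So Lemma
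\ref{Lchain} applies. By dominated convergence $|f(J)|=\int_Je^u$ for every
dyadic $J$. Hence $f$ is absolutely continuous with $f'=e^u$. The pairs with
$x\in J$ and $|J|/2<|x-y|\le|J|$ contribute at most $C\eta_J^2$ to \eqref{WP}.
\end{proof}

\subsection{Approximation by M\"obius maps}
For a compact interval $A\subset(0,1)$ define
\[
 D(A):=\inf_m\ \sup_{z\in A}\frac{|m(f(z))-z|}{|A|},
\]
the infimum being over M\"obius maps $m$ that are finite and increasing on
$f(A)$. An affine $m$ shows that $D(A)\le1$. If four points of $A$ are at mutual
distances at least $|A|/7$ and $D(A)$ is small, then $f$ changes their cross
ratio by a factor $1+O(D(A))$. Let $\cA$ be the family of all intervals
$[jh,(j+7)h]\subset(0,1)$ with $j$ an integer and $h$ a power of $1/2$.

\begin{Lemma}\label{Lmob}
If $\sum_{A\in\cA}D(A)^2<\infty$, then $f\in\cW$.
\end{Lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{Ldyad}(ii). By reflection it suffices to
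treat the terms with $jh\le1/2$. We use the fact that, for four points with
successive gaps $p,q,r$, the quantities
\begin{equation}\label{cross}
 \Bigl(1+\frac qp\Bigr)\Bigl(1+\frac qr\Bigr)\qquad\text{and}\qquad
 \frac{pr}{q(p+q+r)}
\end{equation}
are cross ratios. For gaps in proportion $1:2:4$ the first equals $9/2$, and for
gaps in proportion $1:1:2$ the second equals $1/2$.

\emph{Step 1: the endpoint.} Put $g_k:=f(2^{-k})-f(2^{-k-1})$ and
$\rho_k:=g_{k+1}/g_k$. Apply the first cross ratio to the points $h,2h,4h,8h$,
where $h=2^{-k-3}$. This gives
\[
 \rho_{k+1}=\frac{1+\rho_k}{\frac92e^{\delta_k}-1-\rho_k},\qquad
 \text{with }\sum_k\delta_k^2<\infty .
\]
When $\delta_k=0$, this map sends $[0,1]$ into $[\frac27,\frac45]$, fixes
$\frac12$, and has derivative at most $0.72$ on $[0,1]$. Since $\sum g_k<\infty$,
we have $\rho_k<1$ for infinitely many $k$. Hence $\rho_k<1$ for all large $k$,
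and then $|\rho_{k+1}-\frac12|\le0.72|\rho_k-\frac12|+C|\delta_k|$. Therefore
\begin{equation}\label{rho}
 \sum_k(\rho_k-\tfrac12)^2<\infty .
\end{equation}
Now $\Phi(0,2^{-k-1})=\sum_{i\ge0}\rho_k\rho_{k+1}\cdots\rho_{k+i}$. For large
$k$ this differs from $1$ by at most $C\sum_{i\ge0}0.6^i|\rho_{k+i}-\frac12|$.
These numbers are square-summable in $k$, which settles the terms with $j=0$.

\emph{Step 2: the terms $j=1$.} For $J=[jh,(j+1)h]\subset(0,\frac12]$ with
$h\le1/16$, put
\[
 \phi_J:=\sup_{x\in J}|\Phi(x,h)-1|<\infty,\qquad A_J:=[jh,(j+7)h]\in\cA .
\]
Let $J=[h,2h]$ with $h=2^{-k-2}$ small. On $A_J$ we can write $f=M\circ g$, where
$M$ is M\"obius and $\sup|g(z)-z|$ is arbitrarily close to $D(A_J)|A_J|$. Up to
composition with an affine map, $M$ is determined by $\rho_k$ and the points
$g(h),g(2h),g(4h)$. It depends smoothly on these data near $\rho_k=\frac12$,
$g=\mathrm{id}$, where it is affine. Hence
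$\phi_J\le C|\rho_k-\frac12|+CD(A_J)$. By \eqref{rho}, $\sum\phi_J^2<\infty$ when
the sum is over the intervals with $j=1$.

\emph{Step 3: the terms $j\ge2$.} Let $\hat J$ be the parent of $J$. For $x\in J$,
apply the second cross ratio in \eqref{cross} to $x,x+h,x+2h,x+4h$. This gives
the linear relation
\[
 \Phi(x,h)=\tfrac12e^{\delta}\bigl(1+\Phi(x,2h)\bigr),
\]
where $|\delta|\le CD(A_J)$ for all but finitely many $J$. Apart from finitely
many exceptions, therefore,
\[
 \phi_J\le0.6\,\phi_{\hat J}+CD(A_J).
\]
Each interval has two children. So the $\ell^2$ norm $N_k$ of the $\phi_J$ with
$|J|\ge2^{-k}$ satisfies $N_k\le0.6\sqrt2\,N_k+C$, with $C$ independent of $k$.
As $0.6\sqrt2<1$, we obtain $\sum_J\phi_J^2<\infty$.
\end{proof}

\section{The central idea}\label{Sidea}

The two compensators \eqref{comp} are compared by the Hellinger distance. For a
fragment $I$ and an interval $A\subseteq I$ put
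\begin{equation}\label{Z}
 H_f(I;A):=\int_A\Bigl(\sqrt{\mathrm d\theta_I^f}-\sqrt{\mathrm d\theta_I}\Bigr)^2,
 \qquad
 Z_f:=\int_0^\infty\sum_{I\in\cI_t}H_f(I;I)\dd t .
\end{equation}
This makes sense for every $f$, absolutely continuous or not. The quantity
$H_f(I;A)$ vanishes exactly when $f$ is M\"obius on $A$. The fragmentation
visits nearly every place at nearly every scale. So $Z_f$ behaves like a square
function, which adds up the local deviations of $f$ from M\"obius maps, and
Section \ref{Sprel} ties such sums to $\cW$.

\begin{Proposition}\label{Pcrit}
\begin{enumerate}
\item[(i)] If $Z_f=\infty$ $\bP$-a.s., then $\bP^f\perp\bP$.
\item[(ii)] Suppose that $f$ is absolutely continuous with $f'>0$ a.e., and put
$r:=\mathrm d\nu^f/\mathrm d\nu$. Then the restrictions of $\bP^f$ and $\bP$ to
the event $\{Z_f<\infty\}$ are equivalent. On the part of this event where
$\int|r-1|\dd\nu<\infty$,
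\begin{equation}\label{gir}
 \frac{\mathrm d\bP^f}{\mathrm d\bP}
 =\prod_{(t,z)\in\cC}r(t,z)\ \exp\Bigl(-\int(r-1)\dd\nu\Bigr).
\end{equation}
\end{enumerate}
\end{Proposition}

For (ii) we use the following form of Kakutani's theorem, due to Kabanov,
Liptser and Shiryaev \cite{KLS}; see also \cite[Chapters III--IV]{JS}.

\begin{Theorem}\label{TKLS}
Let $N$ be the canonical point process on $(0,\infty)\times E$, where $E$ is a
Polish space with a $\sigma$-finite measure $m$. Suppose that $N$ is Poisson
with intensity $\mathrm dt\dd m$ under $P$, and has compensator $r\dd t\dd m$
under $Q$, where $r$ is predictable and $0<r<\infty$. Then $P$ and $Q$ are
equivalent on the event $\{\int(\sqrt r-1)^2\dd t\dd m<\infty\}$. Where moreover
$\int|r-1|\dd t\dd m<\infty$, the density of $Q$ is the product of $r$ over the
points of $N$, times $\exp(-\int(r-1)\dd t\dd m)$.
\end{Theorem}

\begin{proof}[Proof of Proposition \ref{Pcrit}]
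(i) Put $\bar\nu:=\nu+\nu^f$, and let $\varphi$ be a predictable density of
$\nu^f-\nu$ with respect to $\bar\nu$. Since
$(p-q)^2/(p+q)\ge(\sqrt p-\sqrt q)^2$, we have
$\int\varphi^2\dd\bar\nu\ge Z_f/2=\infty$ $\bP$-a.s.

Let $B_k$ be the set of $(t,z)$ such that $t\le k$ and $z$ lies in a fragment of
$\cI_{t-}$ at distance at least $1/k$ from its endpoints. These predictable sets
exhaust $\bar\nu$, and $\bar\nu(B_k)$ is bounded by a constant depending only on
$k$ and $f$. Given $n$, choose $k$ so that
$\int_{B_k}\varphi^2\dd\bar\nu\ge n$ with $\bP$-probability at least $1-1/n$. Let
$\varphi_n$ be $\varphi\mathbf 1_{B_k}$, set to $0$ after the time at which this
integral reaches $n$. Consider the statistic
\[
 X:=\int\varphi_n\dd(\cC-\nu^f)
   =\int\varphi_n\dd(\cC-\nu)-\int\varphi_n^2\dd\bar\nu .
\]
The first integral has second moment at most $n$ under $\bP^f$, and the second
has second moment at most $n$ under $\bP$. By Chebyshev's inequality, the event
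$\{X\le-n/2\}$ has $\bP^f$-probability at most $4/n$ and $\bP$-probability at
least $1-5/n$. Let $n\to\infty$.

(ii) Both $f$ and $f^{-1}$ preserve null sets. So we can choose a dense sequence
$q_1,q_2,\dots$ such that, a.s.\ under both laws, each $q_j$ lies in a fragment
at all times. Label each fragment by the least $j$ for which it contains $q_j$.
The label $j$ comes into use at a stopping time $\sigma_j$. Here $\sigma_1=0$,
and for $j>1$ it is the time of a cut in a fragment with a smaller label.

Record a cut $(t,z)$ in a fragment $I$ with label $j$ as the point
\[
 \bigl(t,\ j,\ \theta_I(z)-\theta_I(q_j)\bigr)\in(0,\infty)\times\mathbb N\times\R .
\]
For each $j$, add independent Poisson points of intensity $\frac12\dd t\dd s$ at
times $t\le\sigma_j$. Call the resulting point process $N$. Under $\bP$ its
compensator is $\frac12\dd t\dd s$ for each $j$, so it is a Poisson process.
Under $\bP^f$ the compensator is multiplied by $r$, where we take $r=1$ for the
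added points.

We can recover $\cC$ from $N$, by induction on $j$. With $x=y=q_j$, the quantity
\eqref{w} is $w=(q_j-a_t)^{-1}+(b_t-q_j)^{-1}$. By \eqref{jump}, a point
$(t,j,s)$ with $t>\sigma_j$ multiplies $w$ by $(1-e^{-|s|})^{-1}$. The increment
belongs to the first summand if $s<0$ and to the second if $s>0$, and the
summands change only by these jumps. This reconstruction is adapted, and it is
the same under both laws. Hence $r$ is predictable for the filtration of $N$,
and Theorem \ref{TKLS} gives the result.
\end{proof}

\section{Tagged points}\label{Stag}

If $f$ is M\"obius, then $\theta_I^f-\theta_I$ is constant on each $I$. Thus
$r=1$, and Proposition \ref{Pcrit}(ii) gives
\begin{equation}\label{mob}
 \bP^f=\bP\qquad\text{for M\"obius }f.
\end{equation}
These maps are the translations in the coordinate $\theta_{(0,1)}$, and they act
transitively. So \emph{every} fixed point a.s.\ lies in a fragment at all times.

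Fix $0<x\le y<1$. Define $w_t$ by \eqref{w} for as long as $x$ and $y$ are in the
same fragment. Each side of $[x,y]$ is cut at $\theta_I$-distance $s$ at rate
$\frac12\dd s$. So \eqref{jump} shows that
\begin{equation}\label{sub}
 w_t=w_0e^{Y_t},
\end{equation}
where $Y$ is the driftless subordinator with Laplace exponent
\[
 \int_0^\infty\bigl(1-(1-e^{-s})^p\bigr)\dd s=\psi(p+1)-\psi(1),
\]
and $\psi$ is the digamma function. Given $Y$, the two points are separated at
rate $\frac12\Delta_t$, where
\[
 \Delta_t:=\log\bigl(1+(y-x)w_t\bigr).
\]
The process $Y$ is the subordinator behind the Mellin analysis of \cite{AJ4}. Its
L\'evy measure $\mathrm dz/(e^z-1)$ has an exponential tail. By
\cite[Lemma 6.1]{AJ4}, or by the renewal theorem,
\begin{equation}\label{ren}
 \E\int_0^\infty\mathbf 1\{z\le Y_t\le z+1\}\dd t\quad
 \text{is bounded, and tends to $6/\pi^2$ as $z\to\infty$.}
\end{equation}
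It follows that the overshoots of $Y$ over all levels form a tight family.

For $A\in\cA$, call a fragment $I$ \emph{$\eps$-fitted} to $A$ if $A\subset I$ and
$\eps\le|\theta_I(A)|\le1/\eps$. Let $G_A^\eps$ be the event that an
$\eps$-fitted fragment is present for a set of times of measure at least $\eps$.

\begin{Lemma}\label{Lfit}
$\inf_{A\in\cA}\bP(G_A^\eps)\to1$ as $\eps\to0$.
\end{Lemma}

\begin{proof}
Write $A=[x,y]$, and note that $\Delta_0\le2\log8$. Continue $Y$ and $\Delta$
beyond the separation time. Let $\sigma$ be the first time at which
$\Delta_t\ge\eps$. Since $\Delta_t\le(y-x)w_t$, \eqref{ren} gives
$\E\int_0^\sigma\Delta_t\dd t\le C\eps$. So separation occurs by time $\sigma$
with probability at most $C\eps$. By tightness of the overshoots,
$\Delta_{\sigma+\eps}\le\eps^{-1/2}$ with probability tending to $1$, uniformly
in $A$. In that case the conditional probability of separation during
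$(\sigma,\sigma+\eps]$ is at most $\eps^{1/2}$. Outside these exceptional events,
the fragment containing $A$ is $\eps$-fitted throughout $[\sigma,\sigma+\eps]$.
\end{proof}

\section{The dichotomy}\label{Sdich}

\subsection{Maps in $\cW$}

\begin{Proposition}\label{Pin}
If $f\in\cW$, then $\E Z_f<\infty$ under $\bP$.
\end{Proposition}

\begin{proof}
For $a<z$ put
\[
 R(a,z):=\Bigl(\sqrt{\frac{f'(z)}{f(z)-f(a)}}-\sqrt{\frac1{z-a}}\Bigr)^2,
\]
and define $R(b,z)$ for $b>z$ in the same way with absolute values. Each of
$\theta_I'$ and $(\theta_I^f)'$ is a sum of two terms, as in \eqref{theta}. The
triangle inequality in $\R^2$ therefore gives
\[
 Z_f\le\int_0^1\dd z\int_0^\infty\bigl(R(a_t,z)+R(b_t,z)\bigr)\dd t,
\]
where $(a_t,b_t)$ is the fragment containing $z$. By symmetry it suffices to
treat the first term.

The right half of $(a_t,z)$ is cut at rate at least $\frac12\log2$, and such a
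cut at least halves $z-a_t$. So for each $k\ge0$, the expected time during which
$2^{-k-1}<z-a_t\le2^{-k}$ is at most $2/\log2$. It thus suffices to show that
\begin{equation}\label{need}
 \sum_J\int_J\sup\bigl\{R(a,z):a\ge0,\ |J|/2<z-a\le|J|\bigr\}\dd z<\infty .
\end{equation}
Use the notation of Lemma \ref{Ldyad}(i). For $z$ and $a$ as in \eqref{need} we
have $[a,z]\subset J^*$. Let $K$ be the mean of $e^{u-c_J}$ over $[a,z]$.
Jensen's inequality and $\log K\le K-1$ show that $|\log K|$ is at most the mean
of $e^{|u-c_J|}-1$ over $[a,z]$. Hence $|\log K|\le\sqrt2\,\eta_J$. Since the
$\eta_J$ are bounded,
\[
 R(a,z)=\frac{\bigl(e^{(u(z)-c_J-\log K)/2}-1\bigr)^2}{z-a}
 \le\frac{C}{|J|}\Bigl(\bigl(e^{|u(z)-c_J|}-1\bigr)^2+\eta_J^2\Bigr).
\]
So the term of \eqref{need} indexed by $J$ is at most $C\eta_J^2$, and
\eqref{eta} applies.
\end{proof}

\subsection{All other maps}

\begin{Lemma}\label{Llocal}
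If $I$ is $\eps$-fitted to $A$, then $D(A)^2\le C_\eps H_f(I;A)$.
\end{Lemma}

\begin{proof}
Write $A=[x,y]$ and $H=H_f(I;A)$. Since $D(A)\le1$, we may assume that $H$ is
small. For $z\in A$, the Cauchy--Schwarz inequality gives
\[
 \Bigl|\sqrt{\theta_I^f(z)-\theta_I^f(x)}-\sqrt{\theta_I(z)-\theta_I(x)}\Bigr|\le\sqrt H .
\]
Hence $|\theta_I^f-c-\theta_I|\le C_\eps\sqrt H$ on $A$, for a constant $c$. The
map $m:=\theta_I^{-1}\circ(\theta_{f(I)}-c)$ is a M\"obius map from $f(I)$ onto
$I$, and $m\circ f=\theta_I^{-1}\circ(\theta_I^f-c)$. The logarithm of
$(\theta_I^{-1})'$ is $1$-Lipschitz. So within distance $1$ of $\theta_I(A)$,
this derivative is comparable to $|A|$, with constants depending only on $\eps$.
Therefore $|m(f(z))-z|\le C_\eps\sqrt H\,|A|$ on $A$.
\end{proof}

\begin{Proposition}\label{Pout}
If $\bP(Z_f<\infty)>0$, then $f\in\cW$.
\end{Proposition}

\begin{proof}
Fix a fragment $I$ and a point $z\in I$. If $z\in A$ and $I$ is $\eps$-fitted to
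$A$, then $|A|$ is comparable to $1/\theta_I'(z)$, as in the last proof. There
are at most $C_\eps$ such intervals $A\in\cA$. So Lemma \ref{Llocal} gives a
constant $c_\eps>0$ with
\begin{equation}\label{low}
 Z_f\ge c_\eps\sum_{A\in\cA}D(A)^2\,\mathbf 1_{G_A^\eps}.
\end{equation}
We now use the argument of Jeulin's lemma \cite{Jeulin}, which needs no
independence between the events $G_A^\eps$. Choose $M$ with
$p:=\bP(Z_f\le M)>0$. By Lemma \ref{Lfit}, choose $\eps$ so that
$\bP(G_A^\eps)\ge1-p/2$ for all $A$. Integrating \eqref{low} over
$\{Z_f\le M\}$ gives
\[
 M\ge c_\eps\,\frac p2\sum_{A\in\cA}D(A)^2 .
\]
Lemma \ref{Lmob} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}, with the times observed}
If $f\notin\cW$, then Propositions \ref{Pout} and \ref{Pcrit}(i) give
$\bP^f\perp\bP$.

If $f\in\cW$, then Propositions \ref{Pin} and \ref{Pcrit}(ii) give
$\bP\ll\bP^f$. Transporting by $f$ gives $\bP^{f^{-1}}\ll\bP$. These two laws
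are then not singular, so $f^{-1}\in\cW$ by the first paragraph. Hence
$\bP\ll\bP^{f^{-1}}$, and transporting back gives $\bP^f\ll\bP$.

One direction of (iii) is \eqref{mob}. Conversely, if $\bP^f=\bP$, then the
compensators \eqref{comp} agree. So a.s., for almost every $t$, the map $f$ is
M\"obius on the fragment containing $1/2$. That fragment increases to $(0,1)$ as
$t\downarrow0$. \qed

\section{Forgetting the times}\label{Sshape}

Equivalence for $\cC$ implies equivalence for $\cT$. To transfer singularity we
must recover the times from the shape. When the fragment containing a point $q$
is cut, call the piece not containing $q$ a \emph{side piece}. For $0<s<t$ let
$N_R^f(s,t)$ be the number of side pieces $B$ produced during $(s,t]$ with
$|f(B)|\ge e^{-R}$.

\begin{Lemma}\label{Lcount}
Fix $q\in(0,1)$ and any increasing homeomorphism $f$. Then $\bP$-a.s., for all
$0<s<t$,
\begin{equation}\label{count}
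 \lim_{R\to\infty}\frac{N_R^{\mathrm{id}}(s,t)}R=t-s,\qquad
 \limsup_{R\to\infty}\frac{N_R^f(s,t)}R\le t-s .
\end{equation}
\end{Lemma}

\begin{proof}
In the coordinate $\xi=\theta_I(z)-\theta_I(q)$, the cuts of the fragment of $q$
form a Poisson process of intensity $\frac12\dd t\dd\xi$. The side piece has
$\log|B|=-|\xi|+O(1)$, uniformly on bounded time intervals. The law of large
numbers gives the first limit for rational $s,t$, and monotonicity extends it to
all $s,t$.

For the second claim it suffices to show, for each $\eta\in(0,1)$, that only
finitely many side pieces produced during $(s,t]$ have $|f(B)|>|B|^{1-\eta}$.
Consider the pieces on the left of $q$. Cuts accumulate at $0$ immediately, so
during $(s,t]$ the left endpoint of the fragment stays in $[\kappa,q-\kappa]$ for
some random $\kappa>0$. We may therefore fix $\kappa$, and count only pieces
$(a,a+y)$ with $a\in[\kappa,q-\kappa]$ and $y\le\kappa/2$; longer pieces are
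disjoint and so finite in number.

By \eqref{mob}, the closure of the cuts made by any fixed positive time is a
stationary random set in the coordinate $\theta_{(0,1)}$. The distance from a
fixed point back to such a set has a nonincreasing density, which is thus at
most $1/\delta$ at distance $\delta$. So the left endpoint has a density bounded
by $C_\kappa$ on $[\kappa,q-\kappa]$. It follows that the pieces under
consideration have intensity at most $C_\kappa\dd a\dd y/y$ per unit time. Now
$\int_0^{1-y}(f(a+y)-f(a))\dd a\le y$. Hence the set of $a$ with
$f(a+y)-f(a)>y^{1-\eta}$ has measure at most $y^\eta$. The expected number of
exceptional pieces is thus at most
$C_\kappa(t-s)\int_0^1y^{\eta-1}\dd y<\infty$. Pieces on the right are treated in
the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii) for the shape]
Given a triple $(a,z,b)\in\cT$, let $q$ be the first rational in $(a,b)$ in a
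fixed enumeration. The triples whose intervals contain $q$ are ordered by
inclusion, and the shape shows which side pieces lie between any two of them.
Form the $\limsup$ in \eqref{count} between an earlier triple and the given one,
and take the supremum over the earlier triple. This defines a function $\tau^f$
on the triples that depends only on $\cT$.

By Lemma \ref{Lcount}, $\bP$-a.s.\ $\tau^{\mathrm{id}}$ gives the cut times and
$\tau^f\le\tau^{\mathrm{id}}$. Apply the same lemma after transporting by $f$,
with the point $f(q)$ and the map $f^{-1}$. It shows that $\bP^f$-a.s.\ $\tau^f$
gives the cut times and $\tau^{\mathrm{id}}\le\tau^f$.

Suppose that a measure lies below the laws of $\cT$ under both $\bP$ and $\bP^f$.
Then $\tau^f=\tau^{\mathrm{id}}$ a.e.\ for that measure. Attaching these times to
the shape gives a measure of the same mass below both $\bP$ and $\bP^f$. For
$f\notin\cW$ it must vanish.
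\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $U_1,U_2,\dots$ be independent uniform points, independent of $\cC$. The
points $f^{-1}(U_i)$ have distribution function $f$. The tree that they span in
$\cC$ is the tree spanned by the $U_i$ in $f(\cC)$, and $f(\cC)$ has law
$\bP^{f^{-1}}$. Recall that $f\in\cW$ if and only if $f^{-1}\in\cW$. We compare
the infinite sequences of labelled ordered trees spanned by $U_1,\dots,U_n$,
$n\ge1$, under $\bP^{f^{-1}}$ and under $\bP$.

If $f\in\cW$, the two sequences have equivalent laws, so their $n$th terms are
mutually contiguous.

Conversely, the sequence determines $\cT$. Indeed $U_i$ is the limit of its
relative rank. Each triple $(a,z,b)$ separates some pair $U_i,U_j$, and it is
read off from the smallest clade containing $i$ and $j$ and from the two
sub-clades of that clade. So if $f\notin\cW$, the two sequences have singular
laws. The $n$th tree determines the earlier ones, so by martingale convergence
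the total variation distance between the $n$th trees tends to $1$. Finally, under
both laws the labels are uniformly distributed given the ordered shape. Removing
them does not change the distance.
\end{proof}

\section{The density}\label{Sdens}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $S=S_f$. For a cut of $(a,b)$ at $z$, direct calculation gives
\begin{equation}\label{r}
 r=\frac{(\theta_I^f)'(z)}{\theta_I'(z)}=\frac{S(a,z)S(z,b)}{S(a,b)} .
\end{equation}
The function $\log S$ is $C^2$, and it vanishes on the diagonal together with its
gradient. So $k:=-\partial_a\partial_b\log S$ is bounded, and
\[
 \log S(a,b)=\iint_{a<x<y<b}k(x,y)\dd x\dd y,\qquad
 \log r=-\int_a^z\!\!\int_z^bk(x,y)\dd y\dd x .
\]
Almost every pair $x<y$ is separated by exactly one cut. Hence the rectangles
$(a,z)\times(z,b)$, for $(a,z,b)\in\cT$, tile $\{0<x<y<1\}$ up to a null set.
Consequently
\begin{equation}\label{prod}
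 \prod_{\cC}r=1/S(0,1).
\end{equation}
We also see that $|r-1|\le C(z-a)(b-z)$, so
$\int|r-1|\dd\nu\le C\int_0^\infty\sum_{I\in\cI_t}|I|^2\dd t$. The last integral
has mean $1$, because two uniform points are separated at rate $1$. So
\eqref{gir} applies a.s. Finally,
\[
 \int_I(r-1)\dd\theta_I=\bigl[\theta_I^f-\theta_I\bigr]_{a+}^{b-}
 =\log\frac{f(b)-f(a)}{f'(b)(b-a)}-\log\frac{f'(a)(b-a)}{f(b)-f(a)}
 =-2\log S(a,b).
\]
Substituting this and \eqref{prod} into \eqref{gir} gives \eqref{dens}.
\end{proof}

\section{The circle}\label{Scircle}

\subsection{The Markovian hyperbolic triangulation}
Let $\pi$ be the M\"obius-invariant measure on ideal triangles of the disc. It is
a constant multiple of
\[
 \frac{|\mathrm dx|\,|\mathrm dy|\,|\mathrm dz|}{|x-y|\,|y-z|\,|z-x|}.
\]
We use the following facts from \cite{CW}. The law $\bQ$ of $\cM$ is M\"obius
invariant. With $\pi$ suitably normalized, the triangle containing a given point
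of the disc has as its law the restriction of $\pi$ to the triangles containing
that point. Given this triangle, the parts of $\cM$ beyond its three sides are
independent. Each part is built by following pure-jump processes of chords
towards a dense sequence of boundary points. When the current chord is normalized
to have endpoints $\pm1$ in the half-plane model, new vertices arrive with
intensity proportional to $\mathrm dz/(z^2-1)$ on $|z|>1$.

This intensity is a multiple of $\mathrm d\theta$ for the arc $|z|>1$. So the
construction is the one in the proof of Proposition \ref{Pcrit}(ii), and each of
the three parts is a M\"obius image of $\cT$. Let $\bQ_\Delta$ be the law of a
triangle $\Delta$ with three such independent parts attached. Every triangle
contains a point of a fixed countable dense set, so for $G\ge0$
\begin{equation}\label{camp}
 \E\sum_{\Delta\in\cM}G(\Delta,\cM)=\iint G(\Delta,\cM)\,\bQ_\Delta(\mathrm d\cM)\,\pi(\mathrm d\Delta).
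\end{equation}
Call the measure in \eqref{camp} the \emph{Campbell measure} of $\bQ$.

Identify a fragment with the chord joining its endpoints. Let $\mu$ be the sum
over the three parts of $\int_0^\infty\sum_{I\in\cI_t}\delta_I\dd t$. By Lemma
\ref{Lcount}, the $\mu$-measure of the set of chords separating two triangles is
the limit of $R^{-1}$ times the number of triangles between them whose third,
non-separating, side has Euclidean length at least $e^{-R}$. So $\mu$ is a
function of $\cM$. It does not depend on the initial triangle, and it is
equivariant under diffeomorphisms.

\begin{Lemma}\label{Lint}
$\E\mu=\frac6{\pi^2}\Lambda$, where
$\Lambda:=|\mathrm dx|\,|\mathrm dy|/|x-y|^2$ is the Liouville measure on
unordered pairs of points of the circle.
\end{Lemma}

\begin{proof}
Work in the upper half-plane. Let $B_W$ be the set of chords $(a,b)$ that
separate $\mathrm i$ from $\infty$ and have width $b-a\in[W,eW]$. The chords of
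$\cM$ separating $\mathrm i$ from $\infty$ are the successive fragments of a
tagged point sent to $\infty$. In this coordinate the quantity \eqref{w}, with
$x=y$, is the width. So by \eqref{sub} and \eqref{ren}, $\E\mu(B_W)$ is finite
and tends to $6/\pi^2$ as $W\to\infty$. The measure $\E\mu$ is M\"obius
invariant, and $B_W$ has nonempty interior, so $\E\mu$ is a constant multiple of
$\Lambda$. Finally $\Lambda(B_W)=\int_W^{eW}w^{-2}\sqrt{w^2-4}\dd w\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The Campbell measure of $\bQ^f$ is given by \eqref{camp} with two changes. The
measure $\pi$ is replaced by its pull-back $f^*\pi$. The three parts have the
laws of the shape under $\bP^{f_1},\bP^{f_2},\bP^{f_3}$, where the $f_i$ are the
restrictions of $f$ to the three arcs of $\Delta$, read in M\"obius coordinates.
Since $\cW$ is a group containing the smooth diffeomorphisms, membership of $f_i$
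in $\cW$ does not depend on which smooth coordinates are used.

(i) Suppose that $f$ is in the Weil--Petersson class. Then $f^*\pi$ is equivalent
to $\pi$, and each $f_i\in\cW$. By Theorem \ref{T1} the two Campbell measures are
equivalent, and hence so are $\bQ^f$ and $\bQ$.

Otherwise, by compactness, there is a point $x_0$ such that on no arc around
$x_0$ is $f$ absolutely continuous with $\log f'\in H^{1/2}$. The triangles with
a vertex at $x_0$ are null for both $\pi$ and $f^*\pi$. For every other triangle
some $f_i\notin\cW$, so by Theorem \ref{T1}(ii) the two conditional laws are
singular. Thus the Campbell measures are singular. A nonzero measure below both
$\bQ^f$ and $\bQ$ would have a nonzero Campbell measure below both of these.
Hence $\bQ^f\perp\bQ$.

(ii) The function $S_f$ is unchanged by M\"obius changes of coordinates. At the
triangle $(x,y,z)$ we have
\[
 \frac{\mathrm df^*\pi}{\mathrm d\pi}=S_f(x,y)S_f(y,z)S_f(z,x).
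\]
These three factors cancel the three prefactors in \eqref{dens}. So the density
of one Campbell measure with respect to the other is $\exp\int\log S_f\dd\mu$.
It does not depend on $\Delta$, and therefore equals
$\mathrm d\bQ^f/\mathrm d\bQ$.

(iii) Use the angle coordinate, and write $f=f_\eps$ and $S=S_f$. The function
\[
 F(x,y):=\log\frac{\sin\frac12(f(y)-f(x))}{\sin\frac12(y-x)}
\]
is smooth on the torus, and $(S^2-1)\dd\Lambda=\partial_x\partial_yF\dd x\dd y$.
Hence $\int(S^2-1)\dd\Lambda=0$. By (ii) and Lemma \ref{Lint}, the relative
entropy is therefore
\begin{equation}\label{ent2}
 -\frac6{\pi^2}\int\log S\dd\Lambda
 =\frac6{\pi^2}\int\Bigl(\frac{S^2-1}2-\log S\Bigr)\dd\Lambda
 =\frac{6\eps^2}{\pi^2}\int\dot S^2\dd\Lambda+O(\eps^3),
\end{equation}
where
\[
 \dot S(x,y):=\frac{v'(x)+v'(y)}2-\frac{v(y)-v(x)}2\cot\frac{y-x}2 .
\]
Here we used $\log S=\eps\dot S+O(\eps^2\sin^2\frac{y-x}2)$ and
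$\dot S=O(\sin^2\frac{y-x}2)$.

Put $x=c-\delta/2$, $y=c+\delta/2$ and
$\chi_n(\delta):=\sin(n\delta/2)/\sin(\delta/2)$. Differentiating $\chi_n$ shows
that
\[
 \frac{\dot S}{2\sin(\delta/2)}=\mathrm i\sum_nv_ne^{\mathrm inc}\chi_n'(\delta).
\]
For $n\ge1$ the function $\chi_n$ is the sum of $e^{\mathrm ik\delta}$ over
$k=-\frac{n-1}2,\dots,\frac{n-1}2$. So
$\int_0^{2\pi}(\chi_n')^2\dd\delta=2\pi(n^3-n)/12$. As $c$ and $\delta$ range
over $[0,2\pi)$, each unordered pair occurs twice. Parseval's formula in $c$ now
gives
\[
 \int\dot S^2\dd\Lambda
 =\frac12\cdot2\pi\sum_{n\in\mathbb Z}|v_n|^2\int_0^{2\pi}(\chi_n')^2\dd\delta
 =\frac{\pi^2}3\sum_{n\ge2}(n^3-n)|v_n|^2 .
\]
Together with \eqref{ent2}, this is \eqref{ent}. \qed

\section{Final remarks}

{\bf 1.} In the general beta-splitting model the cutting rate is proportional to
$(z-a)^\beta(b-z)^\beta(b-a)^{-2\beta-1}\dd z$. For a $C^1$ diffeomorphism $f$,
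the ratio corresponding to \eqref{r} tends to
\[
 \Bigl(\frac{f'(a)(b-a)}{f(b)-f(a)}\Bigr)^{\beta+1}
\]
as $z\downarrow a$. The critical value $\beta=-1$ is the only one for which this
limit is always $1$. For $\beta<-1$ the rate is not integrable at $a$, so the
Hellinger integral in \eqref{Z} diverges whenever the limit differs from $1$.

{\bf 2.} Theorem \ref{T2} uses the left-to-right order of the leaves. Its
contiguity statement passes to unordered trees, but its converse need not. We do
not know exactly which sampling biases can be detected from the unordered shape.

{\bf 3.} We have proved the closed formula \eqref{dens} only for $C^3$ maps. For
general $f\in\cW$ the density exists by Theorem \ref{T1}, but we expect the
integral in \eqref{dens} to need renormalization.

\end{document}
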